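# Acyclic choices of first atoms, and the boundary between CL- and CC-shellability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hersh and Stadnyk proved that a poset is CL-shellable if and only if it has a generalized recursive atom ordering, or equivalently a self-consistent CC-labeling. We replace both hypotheses by one strictly weaker acyclicity condition. We also answer their question on balanced complexes: their equivalence holds for simplicial complexes and fails for Boolean cell complexes. Graded lattices of rank 4 show the limits of these results. A single, arbitrarily long cycle can destroy even vertex decomposability, and CL-shellability is NP-complete even when an EC-labeling is given. Finally, we construct a graded CL-shellable lattice that is not EC-shellable, settling a case left open by Lacina and Stadnyk.

## 1. Introduction

### Terminology

Posets are finite and bounded, but need not be graded. A *root* $r$ is a saturated chain from $\hat0$ to an element $u$, and $ra$ is its extension by a cover $a$ of $u$. A *chain-edge labeling* gives each cover $u\lessdot a$ a label that may depend on $r$. It is an *edge labeling* if there is no such dependence.

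The maximal chains of a rooted interval $[u,y]_r$ are compared by the dictionary order on their label sequences. A chain that strictly precedes all the others is the *first chain*. A rooted chain $u\lessdot a\lessdot b$ is a *topological ascent* if it is the first chain of $[u,b]_r$, and a *topological descent* otherwise.

Suppose every rooted interval has a first chain. The labeling is

- a *CL-labeling* if the first chain is always the only chain with increasing labels;
- a *TCL-labeling* if the first chain is always the only chain with no topological descent;
- a *CC-labeling* if it is a TCL-labeling and, within each rooted interval, no chain's label sequence equals or is a prefix of another's.

*EL-* and *EC-labelings* are the CL- and CC-labelings that are edge labelings.

A labeling is *self-consistent* if the following holds whenever $a$ is the atom on the first chain of $[u,y]_r$ and $a'$ is another atom of that interval. In every $[u,y']_r$ containing both atoms, all chains through $a$ precede all chains through $a'$.

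### Previous results

Björner and Wachs proved that CL-shellability is equivalent to having a recursive atom ordering (RAO) [1, Theorem 3.2], [2, Theorem 5.11]. They also proved that it implies vertex decomposability of the order complex [3, Theorem 11.6]. Kozlov proved that CC-shellable posets are shellable [7, Theorem 3.8].

The main theorem of Hersh and Stadnyk [6, Theorems 4.11 and 6.4] says that CL-shellability is equivalent to having a generalized recursive atom ordering (GRAO), and to having a self-consistent CC- or TCL-labeling. They ask whether self-consistent CC-shellability and CL-shellability are also equivalent for balanced complexes, with a view to $\Delta(B_{2n})/S_2\wr S_n$ [6, §8.4].

Lacina and Stadnyk [8] proved that TCL- and CC-shellability are equivalent, and described them by choices of first atoms. They also showed that self-consistency cannot simply be omitted: there are EC-shellable posets that are not CL-shellable, and TCL-shellable posets that are neither CL- nor dual CL-shellable. Their basic graded example is not a lattice. It is dual EL-shellable, hence vertex decomposable.

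Li [9] separated CL- from EL-shellability. Lacina and Stadnyk observed that Li's nongraded example is CC- but not EC-shellable, and left the graded case open [8, Figure 1]. Goaoc, Paták, Patáková, Tancer and Wagner [4] proved that recognizing CL-shellable posets is NP-hard.

### New results

A *choice function* $\Omega$ selects an atom $\Omega(r,y)$ of each rooted interval $[u,y]_r$ with $u<y$. A TCL-labeling $\lambda$ gives the choice function $\Omega_\lambda$ that selects the atom on the first chain.

Call an interval *long* if it contains a chain of length at least 3. For a root $r$ ending at $u$, define a digraph $D_r$ on the covers of $u$. For every long interval $[u,y]$ and every atom $a\ne\Omega(r,y)$ of it, draw the arrow
$$a\longrightarrow \Omega\bigl(r,\Omega(ra,y)\bigr).$$
Call $\Omega$ *acyclic* if no $D_r$ has a directed cycle or a loop.

**Theorem 1.** *For a finite bounded poset $P$ the following are equivalent.*

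- (a) *$P$ is CL-shellable.*
- (b) *$P$ has a CC-labeling $\lambda$ with $\Omega_\lambda$ acyclic.*
- (c) *$P$ has a TCL-labeling $\lambda$ with $\Omega_\lambda$ acyclic.*
- (d) *$P$ has an acyclic choice function.*

*Every GRAO and every self-consistent TCL-labeling gives an acyclic choice function. Some acyclic choice functions arise from neither.*

**Theorem 2.** *With Hersh's definitions [5], recalled in Section 3:*

1. *A pure balanced simplicial complex is CL-shellable if and only if it has a self-consistent CC-labeling.*
2. *For every $n\ge2$, the Boolean cell complex $\Delta(B_{2n})/S_2\wr S_n$, colored by rank, has a self-consistent CC-labeling but is not CL-shellable.*

The next theorem shows that in Theorem 1 one can neither allow a single cycle nor forbid only short cycles.

**Theorem 3.** *For every $n\ge5$ there is a graded lattice $L_n$ of rank 4 with an EC-labeling such that:*

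1. *the digraphs $D_r$ together contain exactly one directed cycle, and it has length $n$;*
2. *the order complex of $L_n\setminus\{\hat0,\hat1\}$ is not vertex decomposable.*

*In particular, neither $L_n$ nor its dual is CL-shellable.*

Moreover, unless P = NP, no efficient test on a CC-labeling recognizes exactly when the underlying poset is CL-shellable.

**Theorem 4.** *Given a graded lattice of rank 4 together with an EC-labeling, it is NP-complete to decide whether the lattice is CL-shellable. The same holds for EL-shellability.*

**Theorem 5.** *There is a graded lattice of rank 4 that is CL-shellable, hence CC-shellable, but not EC-shellable. Its dual is not CC-shellable.*

Thus, already for graded lattices of rank 4, EC- and CL-shellability are incomparable. So are CC-shellability and vertex decomposability.

## 2. Proof of Theorem 1

A poset of length 1 has an RAO. For greater length, a linear order $\prec$ on the atoms is an RAO if:

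- **(R1)** For each atom $a$, the interval $[a,\hat1]$ has an RAO beginning with the set
$$F_a=\{b\gtrdot a:\ b>a'\text{ for some atom }a'\prec a\}.$$
- **(R2)** If $a'\prec a$ and $y>a,a'$, then some $b\in F_a$ satisfies $b\le y$.

### The implication (d) ⇒ (a)

Let $\Omega$ be acyclic, and let $r$ be a root ending at $u<\hat1$. Call a set $F$ of covers of $u$ *closed at $r$* if
$$a\in F,\ y\ge a\quad\Longrightarrow\quad\Omega(r,y)\in F.$$
We prove by induction on the length of $[u,\hat1]$ that, for every closed $F$, this interval has an RAO beginning with $F$. The case $u=\hat0$, $F=\emptyset$ gives (a). Length 1 is trivial, so assume the length is greater.

An arrow starting at $a$ ends at $\Omega(r,b)$ for some $b>a$. Hence no arrow of $D_r$ leaves $F$. Since $D_r$ is acyclic, there is a linear order $\prec$ on the covers of $u$ in which $F$ comes first and every arrow points to an earlier element.

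If $[u,y]$ is long, each of its atoms other than $\Omega(r,y)$ has an arrow to another atom of $[u,y]$. Therefore
$$\Omega(r,y)\text{ is the earliest atom of }[u,y]\text{ whenever }[u,y]\text{ is long.}\tag{1}$$

Define the sets $F_a$ from $\prec$. We claim that
$$a'\prec a,\quad y>a,a'\quad\Longrightarrow\quad\Omega(ra,y)\in F_a.\tag{2}$$
Put $b=\Omega(ra,y)$. If $y$ covers $a$, then $b=y\in F_a$. Otherwise $[u,y]$ is long, and $a\ne\Omega(r,y)$ by (1). So $a\to\Omega(r,b)$ is an arrow. Its endpoint precedes $a$ and lies below $b$, which proves (2).

Statement (2) gives (R2). It also shows that $F_a$ is closed at $ra$, because any $y$ weakly above an element of $F_a$ lies above $a$ and above an earlier atom. The induction hypothesis now gives (R1). ∎

Moving $F$ to the front is the idea behind the atom reordering process of [6]. That process preserves the first atom of every rooted interval [6, Lemma 4.7]. Here the first atoms of short intervals may change.

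### The other assertions

Let $\Omega=\Omega_\lambda$ for a TCL-labeling $\lambda$. Then $D_r$ has no loops. Indeed, if $a\ne\Omega(r,y)$, then $u\lessdot a$ followed by the first chain of $[a,y]_{ra}$ has a topological descent. This descent must occur at $a$, so $\Omega(r,\Omega(ra,y))\ne a$.

If $\lambda$ is self-consistent and $a\to a'$ is an arrow, then all chains of $[u,\hat1]_r$ through $a'$ precede all chains through $a$. So $\Omega_\lambda$ is acyclic. An RAO gives a self-consistent CC-labeling [6, Corollary 5.4], which proves (a) ⇒ (b). The implications (b) ⇒ (c) ⇒ (d) are immediate.

For a GRAO, let $\Omega(r,y)$ be the earliest atom of $[u,y]_r$. By [6, Proposition 4.6], if $a\ne\Omega(r,y)$, then $\Omega(ra,y)$ lies above an atom earlier than $a$. Thus all arrows point to earlier atoms, and $\Omega$ is acyclic.

For strictness we use the following observation.

**Lemma 6.** *For any TCL-labeling, $D_r$ is acyclic whenever $[u,\hat1]$ has length at most 3.*

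*Proof.* Only $y=\hat1$ can contribute arrows. Suppose $a\to a'$, and let $b=\Omega(ra,\hat1)$. In the earliest chain through $a$, replace $u\lessdot a\lessdot b$ by the first chain of $[u,b]_r$. This gives a strictly earlier chain through $a'$, so there is no cycle. ∎

The first CC-labeling in [6, Example 5.6] is on a poset of length 3, so its choice function is acyclic. It has atoms $a,b$ below both $x$ and $y$, with $\Omega(\hat0,x)=a$ and $\Omega(\hat0,y)=b$. No atom ordering or self-consistent labeling makes these choices. This completes the proof of Theorem 1. ∎

**Remark.** For a TCL-labeling of a graded poset, the arrows of $D_r$ can be read from intervals of rank 3. They are the arrows $a\to\Omega(r,b)$ for which some chain $u\lessdot a\lessdot b\lessdot c$ has a topological descent at $a$ and a topological ascent at $b$. Also, Lemma 6 shows that rank 4 is the least possible in Theorem 3.

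## 3. Balanced complexes

### Definitions

We recall the simplicial case of [5, §2]. Let $\Delta$ be a pure simplicial complex in which every facet has one vertex of each color $1,\dots,n$. Add a dummy vertex $\hat1$ of color $n+1$ to every facet, and write facets as words $F=F_1\cdots F_{n+1}$. A chain labeling assigns an integer to each nonempty prefix. Facets are ordered lexicographically, with ties broken in a fixed way.

Let $r$ be a prefix of length $i\ge0$, and let $y$ be a vertex of color $j>i$ lying in a facet with $r$. The *rooted interval* $[r,y]$ consists of the prefixes that begin with $r$ and end in $y$. Its members are compared by their labels in positions $i+1,\dots,j$. Its *atoms* are the vertices of color $i+1$ in its members, and its *interior colors* are $i+1,\dots,j-1$. First members, $\Omega(r,y)$ and self-consistency are defined as for posets.

A facet $F$ has a *topological descent* at $k$ if $F\setminus\{F_k\}$ lies in an earlier facet. A *CC-labeling* satisfies two conditions.

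- **(I)** Each rooted interval has exactly one member with no topological descent at an interior color, and this member is lexicographically smallest.
- **(X)** Suppose the facet $G$ precedes $F$, and $J$ is the first maximal block of consecutive colors on which they differ. Then some facet preceding $F$ agrees with $F$ outside $J$.

Condition (X) is the crossing condition of [5, Definition 2.4], in which it suffices to consider the face $F\cap G$. The third condition there is vacuous for simplicial complexes.

A *CL-labeling* is defined by replacing "no topological descent" in (I) by "increasing labels" [5, Remark 2.1]. Hersh also suggests calling a CC-labeling a CL-labeling when its topological descents are exactly its actual descents. Our proofs cover both versions, with either weak or strict increase. We do not treat the different notion due to Hultman that is mentioned in [5].

### The simplicial case

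Suppose every rooted interval has a first member. Call $F$ *bent at $k$* if
$$F_k\ne\Omega(F_1\cdots F_{k-1},F_{k+1}).$$
To *straighten* $F$ at $k$ is to replace $F_k$ by the vertex on the right.

**Lemma 7.** *Assume also (X). Then $F$ has a topological descent at $k$ if and only if it is bent at $k$. Straightening a facet gives a facet.*

*Proof.* If $F$ is not bent at $k$, it precedes every other facet containing $F\setminus\{F_k\}$. If it is bent, let $G$ be any facet extending the first member of $[F_1\cdots F_{k-1},F_{k+1}]$. Then $G$ precedes $F$ and $J=\{k\}$, so (X) gives a topological descent.

The earliest facet containing $F\setminus\{F_k\}$ is therefore not bent at $k$. It is the straightening of $F$. ∎

In particular, a topological descent at $k$ depends only on the prefix of length $k+1$, so (I) is unambiguous.

Let $D_r^+$ be the digraph with an arrow $a\to\Omega(r,b)$ for every prefix $rab$ with $a\ne\Omega(r,b)$. The following is more precise than Theorem 2(1).

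**Proposition 8.** *Let $\lambda$ be a CC-labeling of $\Delta$ in which every rooted interval has a first member. There is a CL-labeling with the same first members if and only if every $D_r^+$ is acyclic. Moreover, every CL-labeling is a self-consistent CC-labeling whose topological and actual descents agree.*

*Proof.* First consider a CL-labeling, and let $w$ be the increasing member of $[r,y]$. As in [6, Lemma 5.5], its atom has a strictly smaller label than every other atom. Otherwise another atom $a'$ has the same label. The increasing member of $[ra',y]$, viewed in $[r,y]$, then has second label at least that of $w$. It is thus a second increasing member, a contradiction.

It follows that first members exist, that the labeling is self-consistent, and that arrows of $D_r^+$ decrease labels. In a rooted interval with one interior color, only the first member is increasing. So the bends are the actual descents, and by Lemma 7 they are the topological descents. This proves necessity and the last sentence.

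Now suppose every $D_r^+$ is acyclic for $\lambda$. Fix a large integer $N$. Number the vertices that can follow $r$ by distinct integers $h_r(a)\in\{1,\dots,N-1\}$ that decrease along arrows. We have
$$\Omega(r,y)\text{ minimizes }h_r\text{ among the atoms of }[r,y].\tag{3}$$
Indeed, let $a$ be another atom. By (I), a facet extending the first member of $[ra,y]$ is bent at $a$. Straightening it gives an atom of $[r,y]$ with smaller $h_r$.

Following the label shifting of Björner and Wachs [1], define
$$\nu(a)=h_\emptyset(a),\qquad
\nu(rab)=\nu(ra)+h_{ra}(b)-\begin{cases}0&\text{if }a=\Omega(r,b),\\ N&\text{otherwise.}\end{cases}$$
The labels $\nu$ strictly fall at bends and strictly rise elsewhere. Distinct one-step extensions of a prefix have distinct labels.

We claim that in every rooted interval the atom chosen by $\Omega$ has the smallest $\nu$-label. For the empty root this is (3). Consider $[ra,y]$ and $b=\Omega(ra,y)$.

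- If $a\ne\Omega(r,b)$, then $N$ is subtracted for $b$, and (3) proves the claim.
- If $a=\Omega(r,b)$, then the first member of $[ra,y]$ has no bend at an interior color of $[r,y]$. So $a=\Omega(r,y)$ by (I). No facet through $ra$ and $y$ is bent at $a$, since straightening it would contradict (3). Thus $N$ is subtracted for no atom of $[ra,y]$, and (3) again proves the claim.

The $\lambda$-first member of a rooted interval is obtained by applying $\Omega$ repeatedly. By the claim it is also $\nu$-first. By (I) it is the only $\nu$-increasing member.

It remains to check (X) for $\nu$. Let $G$ precede $F$ for $\nu$, with first block $J$. Let $r$ be their common prefix before $J$, and $y$ their common vertex just after $J$. The member of $[r,y]$ in $G$ strictly precedes the member in $F$. Hence $F$ is bent at some $k\in J$. Its straightening at $k$ is a facet by Lemma 7, and it precedes $F$ for $\nu$ by the claim. ∎

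If $\lambda$ is self-consistent and $a\to a'$ in $D_r^+$, then all facets through $ra'$ precede all facets through $ra$. So $D_r^+$ is acyclic, and Theorem 2(1) follows.

### Proof of Theorem 2(2)

In a balanced Boolean cell complex, labels are attached to the faces colored $1,\dots,j$. A face $\tau$ colored $1,\dots,i,j$ specifies the rooted interval of all faces colored $1,\dots,j$ that contain $\tau$ [5, Definition 2.1]. Either version of CL-shellability requires each rooted interval to have exactly one increasing member.

The group $S_2\wr S_n$ consists of the permutations preserving the pairing $\{1,2\},\dots,\{2n-1,2n\}$. The facets of the quotient are the orbits of maximal chains of the Boolean lattice $B_{2n}$, and we write maximal chains as permutations. Hersh proved that labeling each orbit by its lexicographically least permutation is a CC-labeling [5, Theorem 3.1]. Distinct one-step extensions of a root have distinct labels, so this labeling is self-consistent.

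Suppose there is a CL-labeling. Put $m=2n-4$ and $(a,b,c,d)=(m+1,m+2,m+3,m+4)$. Exactly three facets contain the root $w=12\cdots m$:
$$A=w\,abcd,\qquad B=w\,acbd,\qquad C=w\,acdb.$$

Their faces colored $1,\dots,m+2$ are $w\,ab$ and $w\,ac$. These have different vertices of color $m+2$, so each is the only member of its interval rooted at $w$. Hence all three facets have an ascent from label $m+1$ to label $m+2$.

Deleting color $m+2$ identifies $A$ with $B$. It does not identify them with $C$, because in $C$ alone the set of size $m+3$ omits the partner of the element added at step $m+1$. Thus $\{A,B\}$ and $\{C\}$ are rooted intervals. So $C$ and one of $A,B$ have an ascent from label $m+2$ to label $m+3$.

Deleting both colors $m+1$ and $m+2$ identifies all three facets, by the permutation $(a\,c)(b\,d)$. The rooted interval $\{A,B,C\}$ therefore has two increasing members, a contradiction. ∎

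## 4. Lattices from graphs

Let $G=(V,E)$ be a connected simple graph. Let $\mathcal C$ be a nonempty family of subsets of $V$, called *cells*, such that:

- each cell has at least three vertices and induces a connected subgraph;
- each edge lies in a cell;
- two distinct cells meet in the empty set, a vertex or an edge.

Order the empty set, vertices, edges and cells by inclusion, and add a top element $\hat1$. This family of sets is closed under intersection, so the result $L(G,\mathcal C)$ is a lattice. It is graded of rank 4. We identify a cell with the subgraph it induces.

**Lemma 9.** *Suppose the edges are oriented and ordered $e_1,e_2,\dots$ so that:*

- (A) *In $G$, and in each cell, the tail of every edge except the earliest lies on an earlier edge of that graph.*
- (B) *Each edge $e$ lies in a cell $g(e)$ such that any endpoint of $e$ lying on an earlier edge of $G$ lies on an earlier edge of $g(e)$.*

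*Then $L(G,\mathcal C)$ has an EC-labeling in which $\Omega(\hat0,e)$ is the tail of $e$, and $\Omega(\hat0,C)$ is the tail of the earliest edge of $C$.*

*Proof.* As in the examples of [6] and [8], we give all atoms the same label. Label all covers $\hat0\lessdot v$ and $C\lessdot\hat1$ by $0$. Label $v\lessdot e_i$ by $2i$ if $v$ is the tail, and by $2i+1$ otherwise. Give the covers $e\lessdot C$ above each edge distinct labels, with $g(e)$ receiving the smallest.

In every interval the label sequences are distinct and have equal length. The topological ascents are:

- $\hat0\lessdot v\lessdot e$, where $v$ is the tail of $e$;
- $v\lessdot e\lessdot C$, where $e$ is the earliest edge of $C$ at $v$;
- $e\lessdot g(e)\lessdot\hat1$.

A first chain has no topological descent. It remains to show that in intervals of length 3 or 4 no other chain has this property.

In $[\hat0,C]$, condition (A) forces such a chain to use the earliest edge of $C$ and its tail. In $[v,\hat1]$, it must use an edge $e$ and the cell $g(e)$, and (B) forces $e$ to be the earliest edge of $G$ at $v$. In $[\hat0,\hat1]$, the vertex $v$ must also be the tail of $e$, so (A) forces $e=e_1$. ∎

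### Proof of Theorem 3

Take vertices $s$ and $p_i,v_i$ for $i\in\mathbb Z/n$. Take edges
$$sp_i,\quad sv_i,\quad p_iv_i,\quad p_iv_{i+1},\quad v_iv_{i+1},$$
each oriented from its first letter to its second. The cells are
$$T_i=\{s,p_i,v_i\},\qquad T_i'=\{s,p_i,v_{i+1}\},\qquad C_i=\{p_i,v_i,v_{i+1},v_{i+2}\}.$$
The cells $T_i,T_i'$ are triangles, and $C_i$ is a triangle with a pendant edge. Since $n\ge5$, two distinct cells meet in the empty set, a vertex or an edge. Let $L_n$ be the resulting lattice.

**The labeling.** List the spokes first, in the order $sv_0,sp_0,sv_1,sp_1,\dots$. Next list the edges with tail some $p_i$, and finally the edges $v_iv_{i+1}$.

Condition (A) is clear in $G$ and in the triangles. In $C_i$, the first two edges have the common tail $p_i$, and they reach the tails $v_i,v_{i+1}$ of the other two.

For (B), assign to each spoke after the first the triangle it shares with the preceding spoke. The first spoke may use any cell containing it. Put $g(p_iv_i)=T_i$, $g(p_iv_{i+1})=T_i'$ and $g(v_iv_{i+1})=C_i$. Lemma 9 now gives an EC-labeling.

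**The cycle.** By Lemma 6, only $D_{\hat0}$ can contain a cycle. Each of its arrows goes from the head of an edge to the tail. The only directed cycle of $G$ is $v_0v_1\cdots v_{n-1}$. All edges of this cycle do give arrows, since $y=C_i$ gives $v_{i+2}\to v_{i+1}$. This proves part 1.

**The order complex.** Let $\Delta$ be the order complex of the proper part of $L_n$. Each cell $C$ has equally many vertices and edges, so the Möbius function satisfies $\mu(\hat0,C)=-1$. Therefore
$$\tilde\chi(\Delta)=\mu(\hat0,\hat1)=-\bigl(1-(2n+1)+5n-3n\bigr)=0.$$
By Kozlov's theorem $\Delta$ is shellable. It is pure of dimension 2, so it is contractible.

The link of every vertex of $\Delta$ is a graph containing a cycle:

- The link of a cell is a subdivision of its graph, which contains a triangle.
- Each edge lies in at least two cells, so its link contains $K_{2,2}$. In particular, $v_iv_{i+1}$ lies in $C_{i-1}$ and $C_i$.
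- The spokes and the triangles $T_i,T_i'$ form a cycle in the link of $s$.
- The link of $p_i$ contains the cycle $sp_i,\ T_i,\ p_iv_i,\ C_i,\ p_iv_{i+1},\ T_i'$.
- The link of $v_i$ contains the cycle $sv_i,\ T'_{i-1},\ p_{i-1}v_i,\ C_{i-1},\ v_iv_{i+1},\ C_i,\ p_iv_i,\ T_i$.

Suppose $\Delta$ is vertex decomposable. Then it has a shedding vertex $x$, whose deletion $\Delta-x$ is pure of dimension 2 and shellable. So $H_1(\Delta-x)=0$. The Mayer–Vietoris sequence for the deletion and the star of $x$ gives an exact sequence
$$0=H_2(\Delta)\longrightarrow H_1(\operatorname{lk}x)\longrightarrow H_1(\Delta-x)=0.$$
This contradicts the cycle in $\operatorname{lk}x$, and proves part 2. The last assertion follows from [3, Theorem 11.6]. ∎

## 5. Proof of Theorem 4

Both problems are in NP. A poset of rank 4 has polynomially many rooted chains, so a labeling, together with the order on its labels, can be checked in polynomial time.

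From a CNF formula we construct in polynomial time an EC-labeled lattice $L$. It will be EL-shellable if the formula is satisfiable, and not CL-shellable otherwise. This proves both hardness claims.

We may assume that clauses are nonempty, that no clause contains a variable twice, and that two clauses share at most one literal. To arrange the last two properties, replace each occurrence of a literal $\ell$ by a new variable $z$ and add the clause $\bar z\vee\ell$. Let $x_1,\dots,x_k$ be the variables that occur, and let $K_1,\dots,K_m$ be the clauses.

Call a vertex ordering of a graph *connected* if every vertex except the first has an earlier neighbor.

### Construction

A *block* has vertices $p_1,\dots,p_m,\ q_1,\dots,q_m,\ t,\ w_1,\dots,w_k$, and one vertex for each of the $2k$ literals. Take nine disjoint blocks in a $3\times3$ array, and six more vertices $R_1,R_2,R_3,R_1',R_2',R_3'$. Define the following graphs, called *pieces*:

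- in each block and for each $i$, the path $x_i\,w_i\,\bar x_i$;
- in each block and for each $j$, the complete bipartite graph between $\{p_j,q_j\}$ and the literals of $K_j$;
- for each row $\alpha$, the tree formed by the three paths $R_\alpha\,p_1\cdots p_m\,t\,w_1\cdots w_k$, one through each block of that row;
- for each column $\beta$, the tree formed by the three paths $R'_\beta\,q_1\cdots q_m\,t$, one through each block of that column;
- the path $R_1R_2R_3R_1'R_2'R_3'$.

Each piece is connected and has at least three vertices. Two pieces share at most one vertex. Hence the pieces are edge-disjoint induced subgraphs of their union $\Gamma$, which is connected.

Form $G$ by adding a vertex $s$ adjacent to all vertices of $\Gamma$. The cells are the pieces and the triangles $\{s\}\cup e$ for $e\in E(\Gamma)$. Let $L$ be the resulting lattice.

To apply Lemma 9, list the spokes $sx$ first, with tail $s$, following a connected ordering of $\Gamma$. Then list the edges of each piece in turn. Within a piece, order and orient them so that every edge after the first has its tail on an earlier edge of that piece. This gives (A).

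For (B), assign to each spoke after the first a triangle shared with an earlier spoke, and put $g(e)=\{s\}\cup e$ for $e\in E(\Gamma)$. We obtain an EC-labeling of $L$ in polynomial time.

### CL-shellability implies satisfiability

Take an RAO $\prec$ of $L$. Applying (R2) with $y$ a piece shows that $\prec$ is connected on every piece.

In a connected ordering of a tree, all initial segments are connected. So the ordering increases along every path leading away from the first vertex. There are six row and column trees but nine blocks. Hence some block contains the first vertex of none of these trees. In that block,
$$p_j\prec t,\qquad q_j\prec t,\qquad t\prec w_i\qquad\text{for all }i,j.$$

Consider the literals of this block that precede $t$. They cannot include both $x_i$ and $\bar x_i$, since the later of the two would have no earlier neighbor in the path $x_i\,w_i\,\bar x_i$. They include a literal of each clause $K_j$, since the later of $p_j,q_j$ has an earlier neighbor in the piece for $K_j$. Making these literals true satisfies the formula.

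### Satisfiability implies EL-shellability

Choose a satisfying assignment in which every true literal occurs in a clause. This is possible because a variable whose true literal does not occur can be flipped.

List $R_1,R_2,R_3,R_1',R_2',R_3'$ first. Then list each block in the order
$$p_1,\dots,p_m,\quad\text{true literals},\quad q_1,\dots,q_m,\quad t,\quad w_1,\dots,w_k,\quad\text{false literals}.$$
This ordering is connected on $\Gamma$ and on every piece. Identify the vertices of $\Gamma$ with their positions $1,2,\dots$, and put $s=0$.

Let $Q$ be $\Gamma$ or a piece. For an edge $xy$ of $Q$ with $x<y$, define $\kappa_Q(xy)$ by the first applicable case:
$$\kappa_Q(xy)=\begin{cases}
y+\frac12&\text{if }x,y\text{ are the two smallest vertices of }Q,\\
x+\frac12&\text{if }x\text{ is the smallest neighbor of }y\text{ in }Q,\\
\frac12&\text{otherwise.}\end{cases}$$
Since the ordering is connected, only the first vertex of $Q$ is smaller than all its neighbors, and it is adjacent to the second vertex. Hence, for an edge $ab$ of $Q$ written in either order,
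$$b<\kappa_Q(ab)\iff b\text{ is the smallest neighbor of }a\text{ in }Q,\tag{4}$$
$$a<b<\kappa_Q(ab)\iff a,b\text{ are the first and second vertices of }Q.\tag{5}$$

For a piece $H$, label $e\lessdot H$ by $\kappa_H(e)$, and label $H\lessdot\hat1$ by $0$. Label $\{s\}\cup e\lessdot\hat1$ by $\kappa_\Gamma(e)$. Every other cover adds one vertex; label it by that vertex.

We check all intervals of length at least 2. In each case the unique increasing chain takes the strictly smallest available label at every step, so it is the first chain.

- Intervals whose top is an edge or a triangle have the standard labeling of a Boolean lattice.
- For a piece $H$, the intervals $[a,H]$ and $[\hat0,H]$ are handled by (4) and (5).
- The intervals $[sa,\hat1]$ and $[s,\hat1]$ are handled by (4) and (5) with $Q=\Gamma$.
- For $e\in E(\Gamma)$, the interval $[e,\hat1]$ has two chains. Their labels are $(0,\kappa_\Gamma(e))$, which increases, and $(\kappa_H(e),0)$, which decreases.
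- In $[a,\hat1]$ with $a\ne s$, a chain through an edge of $\Gamma$ starts with a positive label. By the previous case it cannot be increasing. Chains through $sa$ have labels $(0,b,\kappa_\Gamma(ab))$, and (4) applies.
- In $[\hat0,\hat1]$, a chain through $a\ne s$ starts with a positive label. By the previous case it cannot be increasing. Chains through $s$ have labels $(0,a,b,\kappa_\Gamma(ab))$, and (5) applies.

Thus $L$ is EL-shellable. ∎

## 6. Proof of Theorem 5

Let $\Pi$ be the Petersen graph, which has 10 vertices, 15 edges and girth 5. Form $G$ by adding a vertex $s$ adjacent to all its vertices. The cells are the triangles $\{s\}\cup e$ for $e\in E(\Pi)$, and all two-edge paths of $\Pi$.

These paths are induced. Two of them cannot share two nonadjacent vertices, since that would create a 4-cycle. So we obtain a graded lattice $M=L(G,\mathcal C)$ of rank 4. We show that its dual $M^*$ has the stated properties.

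**$M^*$ is CL-shellable.** Its atoms are the cells. Order the edges of $\Pi$ so that each edge after the first meets an earlier one. List the triangles in the corresponding order, followed by the paths.

Any two edges of a cell meet. Hence every ordering of the edges of a cell is an RAO of the interval above that cell in $M^*$. This gives (R1).

Condition (R2) says that a face shared by a cell and an earlier cell lies in an edge shared with an earlier cell. For a triangle, the intersection with an earlier triangle is a spoke or $\{s\}$, and at least one such intersection is a spoke. For a path, both edges lie in earlier triangles. So (R2) holds.

**$M^*$ is not EC-shellable.** As in Li's examples [9], the obstruction is that first atoms must depend on the root. Suppose $M^*$ has an EC-labeling. For each edge $e$ of $\Pi$, exactly one of the two chains $e\lessdot x\lessdot\hat1$ in $M^*$ is a topological ascent. Call the other endpoint of $e$ its *loser*.

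Since $15>10$, two edges $xv$ and $yv$ have the same loser $v$. Let $C=\{x,v,y\}$. The intervals $[C,x]$ and $[C,y]$ of $M^*$ are chains of length 2, so they are topological ascents. Therefore neither of the chains
$$C\lessdot xv\lessdot x\lessdot\hat1,\qquad C\lessdot yv\lessdot y\lessdot\hat1$$
has a topological descent, a contradiction.

**$M$ is not CC-shellable.** Given a CC-labeling of $M$, define losers from the intervals $[\hat0,e]$, each of which has only one root. The same counting gives two chains
$$\hat0\lessdot x\lessdot xv\lessdot C,\qquad \hat0\lessdot y\lessdot yv\lessdot C$$
without topological descents, again a contradiction. ∎
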